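# Dynamical obstruction at the scale of the volume in the ferromagnetic three-color model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ferromagnetic three-color model has a fully magnetized crystal as its low temperature phase, yet its loop dynamics is known from simulations to freeze into polycrystals. The barriers proposed for this freezing grow linearly with the grain size or with the system size $L$. We prove that there are barriers of order $L^2$. At every temperature below the thermodynamic transition we construct polycrystals that are connected to the crystal by loop updates but keep their magnetization for a time $\exp(cL^2)$. The magnetization per spin can be prescribed to within $O(1/L)$, and in particular can vanish in the thermodynamic limit. The barrier is governed by the greatest common divisor of the winding numbers. We also show that the relaxation time among the configurations connected to the crystal is $\exp\Theta(L^2)$ at every finite temperature. The results concern explicit initial states and do not describe the typical outcome of a quench.

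## I. INTRODUCTION

A hard constraint can keep a system from equilibrium in two ways. It can split the phase space into pieces that the allowed moves never connect. It can also leave a piece connected, but only through states of very high energy. The second effect depends on the interactions, and it sets the time scales of the dynamics.

Castelnovo, Pujol and Chamon [1] studied this effect in Baxter's three-color model [2] with a ferromagnetic coupling $J$ between chiralities. They adopted the loop updates used for a long-range version of the model in Ref. [3]. Their equilibrium calculations, like those for the equivalent folding problem [4], indicate a transition into a fully magnetized crystal, which they place at $T_c\simeq 9.6J$. Their simulations never reached this crystal and stopped in polycrystals of nearly zero magnetization. They attributed the arrest to activation energies proportional to the grain size. This is also the picture summarized in later work [5].

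The exact results obtained since then concern connectivity. Loop updates are not ergodic on the torus [6–8]. Cépas and Akhmetiev [9] described the resulting classes through invariants of the winding numbers and through a steric obstruction, in which long winding loops do not fit in the system. These results do not involve $J$ and do not bound the time needed to equilibrate within a class. The familiar rigorous lower bounds for ferromagnets on the torus come from interfaces, and in two dimensions they are exponential in $L$ [10].

In this paper we show that the obstruction within a class can be exponential in the volume. Let $L$ be a large multiple of 6, and let $\Omega_L$ be the set of colorings connected to the crystal by loop updates. We prove the following.

1. **Polycrystals.** Fix $T<T_c$ and $m_0\in[0,1]$. There is a coloring in $\Omega_L$ with magnetization $m=m_0+O(1/L)$ per spin and an arbitrarily small density of domain walls, with this property: every loop dynamics started from it conserves $|m|$ for $e^{cL^2}$ steps, with probability at least $1-e^{-cL^2}$. Here $c>0$ depends on $T$ and $m_0$.
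2. **A general criterion.** Below $T_c$, *every* coloring with few enough domain walls and with winding numbers of order $L$ is trapped for a time $\exp(cL^2/g)$. The integer $g$ is a greatest common divisor of winding numbers. For Metropolis updates, with $g\ge2$ and $m\neq0$, this exponent has the correct order.
3. **Relaxation time.** At every $0<T<\infty$, the Metropolis loop dynamics on $\Omega_L$ has relaxation time $\exp\Theta(L^2)$. For one family of traps we find the exponent up to $O(L)$.

Here $T_c$ is the true thermodynamic transition temperature, and we assume nothing about the order of the transition.

Section II introduces the model and its winding sectors. Section III gives the equilibrium estimate that we need. Section IV bounds the cost of changing the sector and builds the polycrystals. Section V derives the three results. Two geometric constructions are given in the Appendix.

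## II. THE MODEL AND ITS WINDING SECTORS

### A. The three-color model

We draw the model on the dual triangular lattice. The edges carry colors $1,2,3$, and each triangle has all three. The spin of a triangle is $\pm1$ according to the cyclic order of its colors. The $L\times L$ torus has $2L^2$ triangles and $3L^2$ edges. We write $M$ for the total spin and $m=M/2L^2$.

An edge between opposite spins is called a *fold*. If a coloring $\eta$ has $n(\eta)$ folds, its energy is $-3JL^2+2Jn(\eta)$. The Gibbs measure is therefore

$$
\pi(\eta)=\frac{e^{-\beta n(\eta)}}{Z_L(\beta)},\qquad \beta\equiv\frac{2J}{T}. \tag{1}
$$

The six spins around a vertex must sum to $0$ or $\pm6$ [1]. This leaves eleven fold patterns at a vertex:

- one with no folds;
- three with two opposite folds;
- six with four folds, forming the angles $120^\circ,60^\circ,60^\circ,120^\circ$ in this order;
- one with six folds.

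In the plane, every fold pattern made of these vertices comes from a coloring. The folds determine the coloring up to the six permutations of the colors. The *crystals* are the six colorings with $n=0$.

### B. Mapping to a folding

We use the height representation [11] in its form as a folding of the lattice [4]. The vertices are the points of

$$
\mathbb T=\{x\in\mathbb Z^3:\ x_1+x_2+x_3=0\}.
$$

Edges are oriented along $d_1=(0,1,-1)$, $d_2=(-1,0,1)$ and $d_3=(1,-1,0)$. A *folding* is a map $u:\mathbb T\to\mathbb T$ that increases by one of the $d_i$ along each oriented edge. We give that edge the color $i$.

Three of the $d_i$ sum to zero only if they are distinct. Colorings of the plane are therefore the same as foldings up to an additive constant. The spin of a triangle records whether $u$ preserves its orientation. The component $u_i$ is constant along edges of color $i$. A composition of foldings is again a folding.

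Let $\alpha_1=(2,-1,-1)$, $\alpha_2=(-1,2,-1)$ and $\alpha_3=(-1,-1,2)$. The reflection $x\mapsto x-x_i\alpha_i$ fixes $d_i$ and exchanges the other two. More generally, take $f:\mathbb Z\to\mathbb Z$ with all increments equal to 0 or 1. Then

$$
x\mapsto x-f(x_i)\,\alpha_i \tag{2}
$$

is a folding, which we call a *laminate* in direction $i$. It reflects the strips $t\le x_i\le t+1$ on which $f$ increases and translates the others.

### C. Winding numbers

For a coloring of the torus $\mathbb T/L\mathbb T$ we have

$$
u(x+Lv)=u(x)+W(v),\qquad v\in\mathbb T,
$$

where $W=(W_1,W_2,W_3)$ is a linear map of $\mathbb T$ into itself. The integers $W_i(d_j)$ are the winding numbers. The total spin is the signed area of the image of one period cell, so [9]

$$
M=2\det W. \tag{3}
$$

A *sector* is the set of all colorings with a given $W$, up to permutations of the colors. By Eq. (3), $|M|$ is constant on a sector.

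If no $W_i$ vanishes identically, we define

$$
g_i=\gcd_j W_i(d_j),\qquad \|W_i\|=\max_j|W_i(d_j)|,
$$

$$
g=\max_i g_i,\qquad \lambda=\min_i\frac{L\,\|W_i\|}{g_i}. \tag{4}
$$

Both $g$ and $\lambda$ are constant on a sector, and $\lambda\ge L$.

The kernel of $W_i$ in $\mathbb T$ is generated by the vector with components $W_i(d_j)/g_i$, $j=1,2,3$. This is the primitive winding direction of Ref. [9]. A path from $x$ to $x+Lv$ has at least $L\max_j|v_j|$ edges, and a closed path of color $i$ has $W_i(v)=0$. Hence *every noncontractible cycle of edges of a single color has length at least $\lambda$.*

### D. Loop updates

A *loop of type $i$* is a closed chain of triangles joined across the edges whose color is not $i$. Flipping it exchanges those two colors along the chain and reverses its spins.

The image of a loop under $u$ lies in a strip $t\le u_i\le t+1$. We call $t$ its level; on the torus it is defined modulo $g_i$. Suppose the increments of $f$ are periodic under all values of $W_i$. Composing $u$ with the laminate (2) then flips exactly the loops at the levels where $f$ increases.

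A *loop dynamics* is any Markov chain that preserves $\pi$ and, in each step, flips an arbitrary set of loops of one type. This includes cluster algorithms, and reversibility is not required. The *Metropolis dynamics* is the example used in Ref. [1]: choose a triangle and a type uniformly, and flip that loop with probability $\min(1,e^{-\beta\Delta n})$.

## III. THERMODYNAMICS OF THE FROZEN PHASE

### A. The transition temperature

Define

$$
\psi(\beta)=\limsup_{L\to\infty}L^{-2}\ln Z_L(\beta),\qquad \beta_c=\inf\{\beta:\psi(\beta)=0\}.
$$

The function $\psi$ is nonnegative, nonincreasing and Lipschitz. Thus $T_c=2J/\beta_c$ is the highest temperature at which the free energy equals that of the crystal. Baxter's positive entropy [2] gives $T_c<\infty$. A standard Peierls argument, included for completeness, gives $T_c>0$.

No allowed vertex has all its folds within an angle smaller than $180^\circ$. A connected set of folds in the plane therefore has no extreme point, and is infinite. On the torus, every component of the fold graph then contains a noncontractible cycle. In particular,

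$$
n=0\quad\text{or}\quad n\ge L. \tag{5}
$$

Every component also meets the *seam* formed by the two closed lines $x_1\equiv s$ and $x_2\equiv s$, for any $s$.

Give a vertex with $k$ folds the weight $y^{k/2}$, where $y=e^{-\beta}$. Reveal the patterns at the seam vertices, which have at most $11^{2L}$ joint values. Then repeatedly reveal a new vertex at the end of a known fold, until all folds are known. At each of these steps the possible outcomes have total weight at most $y+4y^2+y^3$. This is below 1 for $y\le3/8$, so $Z_L\le6\cdot11^{2L}$ there. Hence $\beta_c\le\ln(8/3)<1$, that is, $T_c>2J$.

### B. Counting the colorings with $n$ folds

Let $\xi$ specify the colors on all triangles touching a seam, and let $Z_L^\xi$ be the partition function with $\xi$ fixed. We can fill the $k^2$ cells of a torus of size $kL$ independently with such colorings, and their fold numbers add. Thus $Z_{kL}\ge(Z_L^\xi)^{k^2}$. Since $\psi(\beta_c)=0$, it follows that

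$$
Z_L^\xi(\beta_c)\le1 .
$$

The data $\xi$ are determined by the coloring of one triangle and by the folds among the edges touching the seam. There are at most $10L$ such edges. A given edge touches the seam for at most four of the $L$ values of $s$. A coloring with $n$ folds therefore has a seam touched by at most $4n/L$ of them. The number of colorings with $n\geq1$ folds is then at most

$$
6L\,(10L+1)^{4n/L}\,e^{\beta_c n}\le e^{(\beta_c+\epsilon_L)n},\qquad \epsilon_L=O\!\left(\frac{\ln L}{L}\right),
$$

where we used Eq. (5).

Summing over $n$, we obtain for any $T<T_c$, all large $L$ and all $n_0\ge L$,

$$
\sum_{\eta:\ n(\eta)\ge n_0}e^{-\beta n(\eta)}\le e^{-(\beta-\beta_c)n_0/2}. \tag{6}
$$

Taking $n_0=L$ shows that the equilibrium state is a crystal with probability tending to one, throughout $T<T_c$.

## IV. WINDING LOOPS AND THEIR ROLE IN THE DYNAMICS

### A. The cost of leaving a sector

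Suppose $\eta'$ is obtained from $\eta$ by flipping a set of loops of type $i$, and lies in a different sector. We show that

$$
n(\eta)+n(\eta')\ge2\lambda, \tag{7}
$$

where $\lambda$ refers to the sector of $\eta$.

Let $S$ be the set of flipped triangles and $\partial S$ the set of edges separating $S$ from its complement. These edges all have color $i$. Exactly one of the two spins next to such an edge is reversed, so the edge is a fold in exactly one of $\eta$ and $\eta'$. Hence $n(\eta)+n(\eta')\ge|\partial S|$.

Assume first that all cycles of $\partial S$ are contractible. Then one component of the complement of $\partial S$ contains closed curves of every homology class. Its triangles are either all in $S$ or all outside $S$. We may compute $W$ along the edges of these triangles, where the colors have either been left alone or undergone one common transposition. The sector is then unchanged, contrary to assumption.

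So $\partial S$ contains a noncontractible simple cycle. Such a cycle is nonzero in homology modulo 2, while $\partial S$ is a boundary. The remaining edges of $\partial S$ must therefore contain a second noncontractible cycle. Both cycles have color $i$, so by Sec. II C each has length at least $\lambda$. This proves Eq. (7).

When the winding numbers are of order $L$ and $g$ is bounded, $\lambda$ is of order $L^2$. The cycles are then spirals that go around the torus a number of times proportional to $L$.

### B. Sectors connected to the crystal

For Eq. (7) to describe a finite barrier, the sector must be connected to the crystal. We show that, for $L$ a multiple of 6,

$$
\text{all winding numbers divisible by }6\quad\Longrightarrow\quad\eta\in\Omega_L. \tag{8}
$$

This is a variant of Fisk's theorem on Kempe equivalence (see Ref. [7]). It also agrees with the connectedness of the even class of winding numbers found in Ref. [9]. A direct proof takes three laminates.

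1. Flip the loops of type 3 at every second level. The map $W$ becomes $W-\frac12W_3\alpha_3=(3\omega,-3\omega,0)$, where $\omega$ is an integer-valued linear form.
2. Flip the loops of type 1 at every third level. The result is $(\omega,-2\omega,\omega)$.
3. Flip the loops of type 2 at every second level. The result is $W=0$.

The image of $u$ is now finite, and any laminate is allowed. Fix a triangle $\Delta$. While some image triangle differs from $\Delta$, choose a lattice line separating the two and reflect the far half-plane across it. Every triangle that moves has its center brought strictly closer to that of $\Delta$, so the process terminates.

At the end every edge is a fold. This Néel coloring is unique up to permutations of the colors, which are themselves products of loop flips. The crystal has $W(v)=Lv$ and reaches the same coloring, which proves Eq. (8).

### C. Polycrystals with long winding loops

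It remains to find colorings that satisfy Eq. (8) and have $n\ll\lambda$. We use two foldings constructed in the Appendix. Below, $C$ denotes absolute constants.

The first is a pattern $\phi$ of interwoven pleats on a torus of size $\ell$, where $\ell$ is any sufficiently large multiple of 6. It has at most $C\ell$ folds, and

$$
\begin{aligned}
W^\phi_1(v)&=(\ell-48)\,v_1+24\,v_2,\\
W^\phi_2(v)&=6\,v_1+(\ell-84)\,v_2,\\
W^\phi_3(v)&=-(\ell-42)\,v_1-(\ell-60)\,v_2 .
\end{aligned} \tag{9}
$$

All coefficients are multiples of 6. The three divisors $g_i^\phi$ divide $24$, $6$ and $18$, respectively. Moreover,

$$
\ell-84\le\|W_i^\phi\|\le\ell,\qquad \det W^\phi=\ell^2-132\ell+3888 .
$$

The second is a uniform contraction $P$. For multiples of three $0<L'\le L$, it satisfies

$$
P(x+Lv)=P(x)+L'v .
$$

If $\chi$ is any coloring of the torus of size $L'$, then $\chi\circ P$ is a coloring of the torus of size $L$ with the same map $W$ as $\chi$. Its number of folds obeys

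$$
n(\chi\circ P)\le CL+C(L/L')^2\,n(\chi). \tag{10}
$$

**Finite magnetization.** Take $L'=\ell\le L$ and $\eta=\phi\circ P$. Equations (3), (4), (9) and (10) give

$$
n\le\frac{CL^2}{\ell},\qquad m=\frac{\ell^2-132\ell+3888}{L^2},\qquad \lambda\ge\frac{L(\ell-84)}{24}. \tag{11}
$$

**Vanishing magnetization.** Now keep $\ell\ge192$ fixed and let $L\ge30\ell^2$. By Bertrand's postulate there is a prime $q=2k+1$ with

$$
\frac{L}{6\ell}<q\le\frac{L}{3\ell}.
$$

In particular $q>5\ell$.

On the torus of size $3q$, start from the crystal and flip $3k$ of its $3q$ loops of type 3. With $\omega=qv_1+kv_3$, the winding map becomes $(3\omega,\,-3\omega-3v_3,\,3v_3)$. Next flip the loops of type 1 at every third level. The resulting folding $Q_0$ has the winding map

$$
A(v)=\omega\,(1,-2,1)+3v_3\,(0,-1,1),\qquad \det A=3q .
$$

Extend $Q_0$ affinely over each triangle and dilate it, setting $Q(x)=\ell\,Q_0(x/\ell)$. With $L'=3q\ell$, define

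$$
\eta=\phi\circ Q\circ P,\qquad\text{so that}\qquad W=W^\phi\circ A .
$$

The map $Q$ is an isometry on each triangle of side $\ell$ with corners in $\ell\mathbb T$. Each such triangle carries at most $C\ell$ folds of $\phi\circ Q$. Hence $n(\phi\circ Q)\le CL'^2/\ell$, and Eq. (10) gives $n(\eta)\le CL^2/\ell$.

To bound the divisors, set

$$
\kappa=W^\phi(1,-2,1)=(\ell-96,\ 174-2\ell,\ \ell-78),
$$

$$
\rho=W^\phi(0,-1,1)=(-24,\ 84-\ell,\ \ell-60).
$$

The two arguments form a basis of $\mathbb T$, so $\gcd(\kappa_i,\rho_i)=g_i^\phi\le24$. In these terms,

$$
W_i(v)=\kappa_iq\,v_1+(\kappa_ik+3\rho_i)\,v_3 .
$$

The divisor $g_i$ divides both coefficients, and therefore divides

$$
2(\kappa_ik+3\rho_i)-\kappa_iq=6\rho_i-\kappa_i .
$$

For $i=1,2,3$ these numbers are $-\ell-48$, $330-4\ell$ and $5\ell-282$. They are nonzero and smaller than $q$ in absolute value, so $g_i$ is prime to $q$. It follows that $g_i$ divides $\kappa_i$, and then $3\rho_i$. Thus $g_i\le72$.

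Finally, $\|W_i\|\ge|W_i(d_3)|=|\kappa_i|q\ge \ell q/2>L/12$, and $M=6q\det W^\phi$. Altogether,

$$
n\le\frac{CL^2}{\ell},\qquad 0<m\le\frac{\ell}{L},\qquad \lambda\ge\frac{L^2}{864}. \tag{12}
$$

In both families all winding numbers are multiples of 6. By Eq. (8), these colorings and their entire sectors lie in $\Omega_L$.

## V. DYNAMICS

Let $\eta_t$ be a loop dynamics started from $\eta$, and let $\tau$ be the first step at which it leaves the sector of $\eta$. Before that time $|m|$ is exactly conserved.

### A. Lifetimes below $T_c$

Let $T<T_c$, let $L$ be large, and suppose that

$$
n(\eta)\le\frac14\left(1-\frac{T}{T_c}\right)\lambda. \tag{13}
$$

Then every loop dynamics satisfies

$$
\mathbb P(\tau\le t)\le t\,\exp\left[-\frac{J}{2}\left(\frac1T-\frac1{T_c}\right)\lambda\right]. \tag{14}
$$

The proof is a bottleneck estimate [12]. By Eq. (7), one of $\eta_{\tau-1}$ and $\eta_\tau$ has at least $\lambda$ folds, and $\eta_0$ does not. Since $\pi$ is stationary, at every time $s$

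$$
\mathbb P\big(n(\eta_s)\ge\lambda\big)\le\frac{\pi(n\ge\lambda)}{\pi(\eta)}\le e^{\beta n(\eta)-(\beta-\beta_c)\lambda/2},
$$

where we used Eq. (6). By Eq. (13) the right side is at most $e^{-(\beta-\beta_c)\lambda/4}$. Summing over $1\le s\le t$ gives Eq. (14).

There is a matching bound for the Metropolis dynamics. In any sector with $M\ne0$ and $g\ge2$, and at any temperature,

$$
\mathbb E\,\tau\le6L^2\,e^{2\beta L^2/g}. \tag{15}
$$

To see this, take any coloring in the sector and a type $i$ with $g_i=g$. One of the $g$ levels contains at most $2L^2/g$ triangles. Flipping all loops at that level replaces $W$ by $W-W_i\alpha_i/g$, which multiplies $M$ by $1-2/g$. The total spin of these loops is therefore $M/g$.

This is not an integer multiple of $M$, so one of the loops has a total spin different from both $0$ and $M$. Flipping that loop changes $|M|$. It is proposed with probability at least $1/(6L^2)$. It creates at most one fold per triangle, so it is accepted with probability at least $e^{-2\beta L^2/g}$. This holds at every step before $\tau$, which proves Eq. (15).

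If all $\|W_i\|\ge\varepsilon L$, then $\lambda\ge\varepsilon L^2/g$. Equations (13)–(15) then give result 2, with $\ln\mathbb E\tau$ of order $L^2/g$.

Result 1 follows from Sec. IV C.

- For $m_0>0$, use Eq. (11) with $\ell=\sqrt{m_0}\,L+O(1)$. Then $n=O(L)$ and $\lambda$ is of order $L^2$, so Eq. (13) holds for large $L$.
- For $m_0=0$, use Eq. (12) with a fixed $\ell$ large enough for Eq. (13). Then $m=O(1/L)$. The initial density of folds is at most $C/\ell$ and can be made as small as desired.

In both cases Eq. (14) applies with $\lambda$ of order $L^2$.

### B. The relaxation time at any temperature

Now let $0<T<\infty$ be arbitrary. Consider the sectors of Eq. (11) with $\ell=L$ or $\ell=L-6$. Here $|M|=2L^2-O(L)$, so every coloring in the sector has $O(L)$ minority spins. Each fold borders a minority spin, so $n=O(L)$ throughout the sector.

A loop with no minority spin is a straight closed row, and there are at most $L$ such loops of each type. Each coloring thus has $O(L)$ loops and admits at most $e^{O(L)}$ moves.

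Stationarity bounds the probability of a move $\eta\to\eta'$ by $\pi(\eta')/\pi(\eta)$. By Eq. (7), this is at most $e^{-2\beta\lambda+O(L)}$ if the move leaves the sector. Moreover $\lambda=L^2/g+O(L)$, because every $\|W_i\|$ equals $L-O(1)$. For any loop dynamics, the probability of leaving in one step is therefore at most

$$
p_L=e^{-2\beta L^2/g+O(L)}, \tag{16}
$$

uniformly over the sector. Combining this with Eq. (15), the Metropolis dynamics has

$$
\ln\mathbb E\,\tau=\frac{4J\,L^2}{g\,T}+O(L). \tag{17}
$$

For $\ell=L$, the divisor is $g=\max\{\gcd(L,24),\gcd(L-6,18)\}$.

Let $t_{\rm rel}$ be the inverse spectral gap of the Metropolis dynamics on $\Omega_L$, where it is irreducible and reversible. The two sectors above are disjoint subsets of $\Omega_L$, so one of them has equilibrium probability at most $1/2$. Using its indicator as a test function shows that the gap is at most $2p_L$, with $g\le24$.

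Conversely, there are at most $3\cdot4^{L^2}$ colorings, and $0\le n\le3L^2$. Every stationary probability and every allowed transition probability is thus at least $e^{-C(1+\beta)L^2}$. Cheeger's inequality [12] gives a lower bound of the same form on the gap. Hence

$$
\frac{J}{6T}\,L^2-O(L)\ \le\ \ln t_{\rm rel}\ \le\ C\left(1+\frac JT\right)L^2, \tag{18}
$$

which completes result 3.

### C. Some considerations on quenches and defects

Prepare the system in equilibrium on $\Omega_L$ at a temperature $T_0$, and quench it to $T$. It starts in the coloring $\phi$ with $\ell=L$ with probability at least $\exp[-\psi(2J/T_0)L^2-o(L^2)]$. By Eq. (16), the *mean* time to reach a crystal is then at least $e^{cL^2}$ whenever

$$
\psi(2J/T_0)<\frac{J}{6T}.
$$

For every $T$ this includes an interval of initial temperatures above $T_c$. For low enough $T$ it includes $T_0=\infty$. This bound comes from exponentially rare initial states, so it says nothing about the median time.

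Reference [1] asked whether defects could provide the way out of the polycrystal. In the Ising description, suppose that a violation of the constraint costs a finite energy $U$ and that single spins may flip. Any configuration can then be rewritten into any other row by row, with an interface involving $O(L)$ interaction terms. The standard canonical path argument [13] bounds the relaxation time by a power of $L$ times $\exp[C(J+U)L/T]$.

Comparison with Eq. (18) shows that, at any finite $U$, local defects relax a sufficiently large system faster than loop updates do. This comparison leaves out the superconducting phase, which is responsible for the logarithmic confinement of vortices in Ref. [1].

## VI. CONCLUSIONS

We have shown that the loop dynamics of the ferromagnetic three-color model has barriers proportional to the volume, even among configurations connected to the crystal. Below $T_c$ these barriers hold polycrystals of any magnetization, including a vanishing one. The grains may still rearrange, but $|m|$ stays fixed. Near saturation the barriers persist at every finite temperature.

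Their origin is arithmetic. The winding numbers can change only through the flip of a winding loop, and a small common divisor forces the boundary of that loop to be a long spiral. Flipping many loops of one type at once does not avoid the cost.

Two questions raised by Ref. [1] remain open here. We have not proved that the equilibrium transition is of first order. Nor have we found the typical time scale after a quench from infinite temperature, where the winding numbers are expected to be small and Eq. (7) is weak.

## APPENDIX: CONSTRUCTION OF THE TWO FOLDINGS

Both patterns are of the woven and twist types familiar from origami tessellations [14]. We need their exact periods.

### 1. Interwoven pleats

On the torus of size $\ell$, let $s_0=\lfloor\ell/20\rfloor$. Draw seven closed lines, each with an assigned width $w$:

| Lines | Position | Width |
|---|---|---|
| $E_1,E_2,E_3$ | $x_1\equiv s_0,\,2s_0,\,3s_0$ | 6 |
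| $F_1,F_2,F_3$ | $x_2\equiv s_0,\,2s_0,\,3s_0$ | 12 |
| $G$ | $x_3\equiv s_0$ | 12 |

The total widths in the three directions are $(K_1,K_2,K_3)=(18,36,12)$. Two nonparallel lines cross once. Each crossing is at distance at least $s_0$ from all the other lines, and we take $s_0>100$.

At each crossing we declare one line to lie over the other. The line $G$ lies under every line it meets. The line $E_s$ lies over $F_s$, and under $F_t$ for $t\ne s$. With this choice, *each line lies over equal total widths in the two other directions*. The common total is 12 for each $E_s$ and $F_s$, and 0 for $G$.

Lift the lines to the plane, and write a line $\mu$ as $x_{i(\mu)}=t_\mu$. Assign an integer offset $o_\mu$ to each segment of $\mu$ between crossings, by two rules:

- Where $\mu$ lies over $\nu$, the offset is larger by $w_\nu$ on the side of larger $x_{i(\nu)}$.
- Where $\mu$ lies under $\nu$, the offset does not change.

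Along $\mu$, one of the other two coordinates increases while the other decreases. The balance of widths therefore makes the offsets periodic. We can choose them with $0\le o_\mu\le12$, and identically on all lifts of a line.

Let $[z]_w=\min(w,\max(0,z))$, and define

$$
\theta_\mu(x)=\big[\,x_{i(\mu)}-t_\mu+o_\mu(x)\,\big]_{w_\mu}.
$$

The value of $o_\mu(x)$ matters only within distance 12 of $\mu$. There we take the offset of the adjacent segment, except in one case. If $x$ is within distance 20 of both $\mu$ and a line $\nu$ under it, we set

$$
o_\mu(x)=o_\mu^-+\theta_\nu(x),
$$

where $o_\mu^-$ is the smaller of the two adjacent offsets. This is not circular, because $o_\nu$ is constant at that crossing. It agrees with the segment values beyond distance 12 from $\nu$.

Now put

$$
\phi(x)=x-\sum_\mu\big[\theta_\mu(x)-\theta_\mu(0)\big]\,\alpha_{i(\mu)} .
$$

The sum has finitely many nonzero terms. Away from all lines $\phi$ is a translation, and near a single line it is a laminate.

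Near a crossing of $\mu$ over $\nu$, the map $x\mapsto y=x-\theta_\nu\alpha_{i(\nu)}$ is a laminate, and $y_{i(\mu)}=x_{i(\mu)}+\theta_\nu$. Therefore

$$
\phi=y-\big[\,y_{i(\mu)}-t_\mu+o_\mu^-\,\big]_{w_\mu}\alpha_{i(\mu)}+\text{const},
$$

which is a composition of two laminates. Every triangle lies in a region of one of these three kinds, so $\phi$ is a folding.

Its folds are within a bounded distance of the seven lines, so there are at most $C\ell$ of them. Under $x\mapsto x+\ell v$, the sum over the lines in direction $i$ increases by $K_iv_i$. Thus

$$
W^\phi(v)=\ell v-\sum_iK_iv_i\,\alpha_i ,
$$

which is Eq. (9).

### 2. Uniform contraction

If $L'=L$, let $P$ be the identity. Otherwise set $a=L/3$ and $b=L'/3$. Take a lattice hexagon with all angles $120^\circ$ and sides alternately of lengths $a$ and $b$. It spans $a+b$ rows in each lattice direction. Repeat it along the lattice generated by the vectors $a\alpha_i$.

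In two neighboring hexagons, a side of length $a$ faces a side of length $b$ symmetrically, across $2a-(a+b)=a-b$ rows. Join these two sides by a trapezoid. Its legs have length $a-b$ and follow lattice directions. The remaining holes are equilateral triangles of side $a-b$.

Declare all sides of these polygons to be folds. At each corner a hexagon, a trapezoid, a triangle and a second trapezoid meet, with angles $120^\circ,60^\circ,60^\circ,120^\circ$. The pattern is therefore allowed. Let $P$ be the corresponding folding that is the identity on one hexagon.

Crossing a trapezoid composes two reflections in parallel lines $a-b$ rows apart. Hence $P(x+a\alpha_i)=P(x)+b\alpha_i$. Since $3d_1=\alpha_2-\alpha_3$, and cyclically, we obtain $P(x+Lv)=P(x)+L'v$.

The torus of size $L$ contains 18 polygons, with total side length at most $9L$. Each polygon is mapped isometrically into a lattice rhombus of side $L$, which is covered by at most $9(L/L')^2$ period cells of $\chi$. An edge interior to a polygon is a fold of $\chi\circ P$ exactly when its image is a fold of $\chi$. This proves Eq. (10).
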